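\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Scattering Theory with Infinite-Gap Backgrounds]{Scattering Theory with Infinite-Gap Backgrounds: Characterization of the Scattering Data and the Critical Moment}
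\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the scattering data of Jacobi operators which approach, on the two half-axes, two arbitrary reflectionless operators with homogeneous spectra. The perturbation has a finite moment of order $q$. For every nonconstant background we determine the exact range of $q$ in which the characterization holds throughout its hull. For finite-gap operators and for subcritical almost Mathieu operators with Diophantine frequency this range is $q\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

We study the inverse scattering problem for bounded Jacobi operators
\[
Hf(n)=a(n-1)f(n-1)+b(n)f(n)+a(n)f(n+1),\quad a(n)>0,\ b(n)\in\R,
\]
in $\ell^2(\Z)$ whose coefficients approach those of two operators $H^\pm$ as $n\to\pm\infty$. The spectra of $H^\pm$ may be Cantor sets in any mutual position. We write $\delta_n$ for the standard basis.

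\begin{dfn}
A \emph{background} is a bounded Jacobi operator $J$, with coefficients $a_0,b_0$, which has the following two properties. Its spectrum $E$ is homogeneous: for some $\tau>0$,
\[
|E\cap(x-h,x+h)|\ge\tau h,\qquad x\in E,\ 0<h\le1.
\]
It is reflectionless: $\Re\langle(J-\la-\I0)^{-1}\delta_n,\delta_n\rangle=0$ for all $n$ and a.e.\ $\la\in E$.

For backgrounds $H^\pm$ and real $q>0$, the class $\cB_q(H^+,H^-)$ consists of all $H$ with
\[
\sum_{n=0}^{\pm\infty}|n|^q\big(|a(n)-a^\pm(n)|+|b(n)-b^\pm(n)|\big)<\infty.
\]
\end{dfn}

For finite-gap $H^\pm$ and $q=2,3,\dots$, the scattering data of this class were characterized by Egorova, Michor, and Teschl \cite[Theorems 2.5 and 3.3]{EMT}. Our aim is to extend their theorem to all backgrounds. The number of moments needed then depends on the background. Let $s(z,\cdot,m)$ be the solution of $Js=zs$ with $s(z,m,m)=0$ and $a_0(m)s(z,m+1,m)=1$. It is a polynomial in $z$, antisymmetric in its last two arguments.

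\begin{dfn}
A number $q$ is \emph{admissible} for $J$ if
\[
\Lambda(N):=\sup_{m\in\Z}\sum_{|n-m|\le N}\|s(J,n,m)\delta_m\|^2=O(N^q).
\]
\end{dfn}

Our main result, Theorem~\ref{thmain}, gives necessary and sufficient conditions ${\bf I}$--${\bf IV_q}$ on the scattering data of $\cB_q(H^+,H^-)$ whenever $q$ is admissible for $H^+$ and $H^-$.

Every background has admissible exponents, although no exponent serves all backgrounds (Theorem~\ref{thadm}). If the gaps shrink fast enough, the admissible range is exactly $q\ge2$. This covers finite-gap operators and subcritical almost Mathieu operators with Diophantine frequency.

Admissibility cannot be weakened. If $J$ is not constant and $q$ is not admissible, the decay conditions on the diagonals of the Marchenko kernels, which are those of \cite{EMT}, fail for some perturbation of an operator in the hull of $J$ (Theorem~\ref{thsharp}). In particular, the mismatch at $q=1$ met in \cite{EMT} is not an artifact of the estimates. With nonlinear conditions we still obtain a characterization as long as $2q$ is admissible (Theorem~\ref{thlow}). We make no claim for smaller $q$.

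We keep the order of the Marchenko method.

{\it Steps 1--2.} Estimate the background solutions, and construct the transformation operators and the Jost solutions.

{\it Steps 3--5.} Derive the properties of the scattering data, the Marchenko equations, and the decay of their kernels.

{\it Step 6.} Reconstruct one operator from each Marchenko equation.

{\it Step 7.} Show that the two operators coincide. There may be infinitely many spectral edges and eigenvalues, so we replace the analysis at each edge by one inequality, condition ${\bf III}$, and a Liouville theorem for homogeneous sets.

The method is due to Marchenko \cite{Ma}, and the need for a condition at the spectral edges was shown by Deift and Trubowitz \cite{DT}. For Jacobi operators with constant background see \cite{Gu}, \cite{Te}, and for finite-gap backgrounds \cite{EMT1}, \cite{EMT2}, \cite{EMT}. The closest results with infinitely many gaps are those of Volberg and Yuditskii \cite{VY} and of Grunert \cite{Gr}. The former develop an $L^2$ theory for Szeg\H o class operators with one homogeneous spectrum, without rates of decay. The latter treats the direct problem for steplike Schr\"odinger operators with backgrounds of the Levitan class.

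Several ideas are borrowed. Orthogonalization in a model space, the use of an $A_2$ condition on the spectrum, and a criterion of the type \eqref{VY} come from \cite{VY}. The choice of scale in Lemma~\ref{lembg} is in the spirit of \cite{JL}. Lemma~\ref{lemliou} is related to Aleksandrov's theorem \cite{Al} and to \cite{PSZ}, and our exclusion of singular spectrum to \cite{PR}. Gap conditions like \eqref{gaps} go back to Craig \cite{Cr}.

\section{Direct scattering problem}

{\it Steps 1--2.} Here we work on the right half-axis with one background $J$. The statements for the left half-axis follow by reflection. Values on the real axis are limits from the upper half-plane $\C_+$. We write $A\asymp B$ if $cB\le A\le CB$, and put
\[
W(f,h)=a(n)\big(f(n)h(n+1)-f(n+1)h(n)\big),\qquad |y|_n=|y(n)|+|y(n+1)|,
\]
where the Wronskian is formed with the coefficients of the equation at hand.

By Sodin and Yuditskii \cite{SY}, the backgrounds with a given compact homogeneous spectrum form a nonempty compact set, and each is almost periodic with purely absolutely continuous spectrum. The other facts below are standard \cite[Ch.~2, 8]{Te}.

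Let $\psi$ and $\breve\psi$ be the Weyl solutions of $J$ at $+\infty$ and $-\infty$, equal to $1$ at $n=0$. Let $g=1/W(\breve\psi,\psi)$ and let $G_0$ be the Green function. Then
\beq\label{rank}
g(z)\psi(z,n)\breve\psi(z,m)=G_0(z,n,m)+1_{n<m}\,s(z,n,m),
\eeq
and every solution of $Jy=zy$ satisfies
\beq\label{ivp}
y(k)=a_0(n)\big(s(z,k,n)y(n+1)-s(z,k,n+1)y(n)\big).
\eeq
Almost everywhere on $E$ we have $\breve\psi=\ol\psi$ and $g=\I\pi w$ with $w>0$. We put $w=0$ off $E$. The spectral density of $\delta_n$ is $w_n=w|\psi(n)|^2$, and
\beq\label{orth}
\int_E\Re\big(\psi(n)\ol{\psi(m)}\big)w\,d\la=\delta(n,m),\qquad |s(\la,n,m)|\le2\pi\sqrt{w_nw_m}\ \text{ on }E.
\eeq
The Herglotz function $-a_0(n)\psi(n+1)/\psi(n)$ has total mass $a_0(n)^2$ and density $1/(2\pi^2w_n)$ on $E$. Hence $a_0(n)^2\ge|E|^2/(2\pi^2)$.

For real $f\in\ell^2[n,\infty)$ put $\hat f(z)=\sum_mf(m)\psi(z,m)$. Off $E$ and the poles of $\psi$ the series converges pointwise. On $E$ it converges in $L^2(w)$, with norm $\|f\|$. Since $g\breve\psi(n)\hat f=\langle(J-z)^{-1}f,\delta_n\rangle$, the function $\hat f$ is of bounded type in $\C_+$, and $\hat f(z)/\psi(z,n)\to f(n)$ as $z\to\infty$. By Kolmogorov's weak type inequality its boundary values on $E$ equal the $L^2(w)$ sum.

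\begin{lemma}\label{lembg}
Let $\cI$ be an interval of integers with $2\le\#\cI\le N+1$, and let $\|\cdot\|_\cI$ be the norm of $\ell^2(\cI)$. The following hold with constants depending only on $E$.

{\rm(a)} If $\la\in E$, $Jy=\la y$, and $k,m,n\in\cI$, then
\[
|s(\la,n,m)|\le C\Lambda(N)^{1/2},\qquad \|s(\la,\cdot,m)\|_\cI\,|y(k)|\le C\Lambda(N)^{1/2}\|y\|_\cI.
\]

{\rm(b)} Let either $z\in E$ and $Jy=zy$, or $z\in\C_+$ and $y=\psi(z)$. For $n<m$ and $m-1\le k\le m+2$,
\[
|s(z,n,m)y(k)|\le C\Lambda(m-n+2)|y|_n.
\]

{\rm(c)} If $|k-m|\le1$, then $\sum_{|n-m|\le N}\|s(J,n,m)\delta_k\|^2\le C\Lambda(N+1)$.

{\rm(d)} If $x\in E$ and $h=cN^{-1}\Lambda(N)^{-1/2}$, then $\sum_{n\in\cI}\int_{x-h}^{x+h}w_n\,d\la\le C$.
\end{lemma}

\begin{proof}
Fix $x\in E$. Let $\xi_n\in\R^2$ be the values of two real solutions at $x$ with Wronskian one, so that $|s(x,n,m)|=|\det(\xi_n,\xi_m)|$. After a unimodular change of basis, $\sum_\cI\xi_n\xi_n^T$ is $S$ times the identity. Then $\sum_\cI|\xi_n|^2=2S$ and $\sum_{n,m\in\cI}s(x,n,m)^2=2S^2$. Thus $\rho=\rho(x):=1/(40S)$ is positive, continuous in $x$, and at most $C$.

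Let $\xi_n(z)$ be the pair of solutions at $z$ which agrees with $\xi_n$ at $\min\cI-1$ and $\min\cI$. On $\cI$,
\[
\xi_n(z)=\xi_n+(z-x)\sum_{j\in\cI,\,j<n}s(x,n,j)\xi_j(z).
\]
For $|z-x|\le2\rho$, Gronwall's inequality gives $|\xi_n(z)-\xi_n|\le(e^{1/10}-1)|\xi_n|\le|\xi_n|/9$. Hence, for $\zeta\in\C^2$ and $n,m\in\cI$,
\beq\label{frame}
\begin{gathered}
\|\zeta\cdot\xi(z)\|_\cI^2\asymp S|\zeta|^2,\qquad \|s(z,\cdot,m)\|_\cI^2\asymp S|\xi_m|^2,\\
|s(z,n,m)|\le2|\xi_n||\xi_m|,\qquad |y(n)|\le CS^{-1/2}|\xi_n|\,\|y\|_\cI\ \text{ if }Jy=zy.
\end{gathered}
\eeq
Suppose in addition that $\dist(z,E)\ge c\rho$. Then the right side of \eqref{rank} has norm at most $CS$ on $\ell^2(\cI)$, and the left side has norm $|g|\|\psi\|_\cI\|\breve\psi\|_\cI$. The last inequality in \eqref{frame} yields
\beq\label{green}
|G_0(z,n,m)|\le C|\xi_n||\xi_m|,\qquad n,m\in\cI.
\eeq
Taking $z=x+\I\rho$ and $I=E\cap(x-\rho,x+\rho)$ we get
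\beq\label{mass}
\sum_{n\in\cI}\int_Iw_n\,d\la\le2\rho\sum_{n\in\cI}\Im G_0(z,n,n)\le C\rho S\le C.
\eeq

For $\la\in I$ write $\sqrt{w}\,\psi(\la,n)=\zeta(\la)\cdot\xi_n(\la)$. By \eqref{frame} and \eqref{mass}, $\int_I|\zeta|^2d\la\le C\rho$. By homogeneity, $|\zeta|\le C$ on a set $I'\subset I$ with $|I'|\ge c\rho$. The relation $wW(\ol\psi,\psi)=1/(\I\pi)$ gives $|\det(\Re\zeta,\Im\zeta)|=1/(2\pi)$. As $\xi_m(\la)$ is real, it follows that $w_m\ge c|\xi_m|^2$ on $I'$. Therefore
\beq\label{xi}
\Lambda(N)\ge\int_{I'}\|s(\la,\cdot,m)\|_\cI^2\,w_m\,d\la\ge c|\xi_m|^4,\qquad m\in\cI.
\eeq
Now (a) follows from \eqref{frame}. Since $S\le CN\Lambda(N)^{1/2}$, (d) follows from \eqref{mass}.

For (b) we may assume $k>n$. Take $\cI=[n,m+2]$, and let $D$ be the union of the closed discs $|z-x|\le\rho(x)$, $x\in E$. It is compact. On $D$ the claim follows from \eqref{ivp}, \eqref{frame}, and \eqref{xi}.

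Let $z\in\pa D$ lie in the disc about $x$, and let $x'\in E$ be nearest to $z$. Then $|x'-x|\le2\rho(x)$, so \eqref{frame} gives $\dist(z,E)\ge\rho(x')\ge c\rho(x)$, and \eqref{green} applies. For $n'=n,n+1$, the function $s(z,n,m)G_0(z,k,n')$ is thus bounded by $C\Lambda(m-n+2)$ on $\pa D$. It is holomorphic outside $D$, including at infinity, because $s$ has degree $m-n-1\le k-n'+1$. So the bound holds outside $D$, and we conclude by
\[
\psi(k)=a_0(n)\big(G_0(k,n)\psi(n+1)-G_0(k,n+1)\psi(n)\big).
\]

For (c) put $\alpha=s(n,m)\psi(m+1)$ and $\beta=s(n,m+1)\psi(m)$. By \eqref{ivp},
\[
|\alpha|^2+|\beta|^2\le|\alpha-\beta|^2+2|\alpha\beta|\le\frac{|\psi(n)|^2}{a_0(m)^2}+\sum_{j=m}^{m+1}|s(n,j)\psi(j)|^2.
\]
Integrating against $w$ and summing over $n$ gives the bound $CN+2\Lambda(N+1)$. Finally $\Lambda(N)\ge cN$, since for $n<m$ the vector $s(J,n,m)\delta_m$ has the entry $-1/a_0(n)$ at $n+1$.
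\end{proof}

Let $H$ be a bounded Jacobi operator. A \emph{transformation operator} is a real upper triangular matrix $K$ such that $HK=KJ$ and $K-I$ is Hilbert--Schmidt on every $\ell^2[n,\infty)$. We denote its rows by $k_n$. Comparing entries shows that $K(n,n)>0$ and
\beq\label{coef}
a(n)=a_0(n)\frac{K(n+1,n+1)}{K(n,n)},\qquad b(n)=b_0(n)+\beta(n)-\beta(n-1),
\eeq
where $\beta(n)=a_0(n)K(n,n+1)/K(n,n)$. Thus $K$ has an upper triangular inverse $L$, bounded on every $\ell^2[n,\infty)$.

The \emph{Jost solution} $\phi(z,n)=\hat k_n(z)$ is a Weyl solution of $H$ at $+\infty$. It is singled out among its multiples by $\|\phi-\psi\|_{[n,\infty)}=o(\|\psi\|_{[n,\infty)})$. In particular, $K$ is unique. Since $\phi(n)-\psi(n)\to0$ in $L^2(w)$ and $\psi(n)$ has norm one there, letting $n\to\infty$ gives
\beq\label{wr}
W(\ol\phi,\phi)=1/g\quad\text{a.e.\ on }E.
\eeq
We put $V=H-J$ and $v(m)=\sum_j|V(m,j)|$.

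\begin{lemma}\label{lemK}
Let $2r$ be admissible, $t\ge0$, and $\sum_{m>0}m^{r+t/2}v(m)<\infty$. Then $K$ exists and $\sum_{n>0}n^t\|k_n-\delta_n\|^2<\infty$.
\end{lemma}

\begin{proof}
For $n\ge n_0\ge0$ we iterate the Volterra equation
\[
k_n=\delta_n+\sum_{m>n}s(J,n,m)\sum_jV(m,j)k_j.
\]
This gives
\beq\label{series}
k_n=\delta_n+\sum_{l\ge1}\sum\Big(\prod_{i=1}^ls(J,j_{i-1},m_i)V(m_i,j_i)\Big)\delta_{j_l},
\eeq
where $j_0=n$ and the inner sum runs over $m_i>j_{i-1}$, $|j_i-m_i|\le1$. Thus $n<m_1\le\dots\le m_l$. Counting degrees shows that each term is supported in $[n,\infty)$.

Fix all $m_i,j_i$ with $i\ge1$. For $\la\in E$, Lemma~\ref{lembg}(a) gives
\[
\|s(\la,\cdot,m_i)\|_{[0,m_i+1]}\,|s(\la,j_i,m_{i+1})|\le Cm_i^r\,\|s(\la,\cdot,m_{i+1})\|_{[0,m_{i+1}+1]}.
\]
Use this for $i=1,\dots,l-1$, square, integrate against $w_{j_l}$, and apply Lemma~\ref{lembg}(c). The result is
\[
\sum_{0\le n<m_1}(1+n)^t\Big\|\prod_{i=1}^ls(J,j_{i-1},m_i)\,\delta_{j_l}\Big\|^2\le m_l^t\prod_{i=1}^l(Cm_i^r)^2.
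\]
Choose $n_0$ with $C\sum_{m>n_0}m^rv(m)\le1/2$. Then \eqref{series} converges absolutely and
\beq\label{HS}
\Big(\sum_{n\ge n_0}(1+n)^t\|k_n-\delta_n\|^2\Big)^{1/2}\le2C\sum_{m>n_0}m^{r+t/2}v(m).
\eeq
The Volterra equation implies $a(n-1)k_{n-1}+b(n)k_n+a(n)k_{n+1}=Jk_n$ for $n>n_0$. This recurrence defines the remaining rows.
\end{proof}

Let $\cA$ be the multiplicative group of zero-free holomorphic functions in $\C_+$ whose continuous argument is bounded. It contains all nonzero Herglotz functions.

\begin{lemma}\label{lemjost}
Let $q$ be admissible and $\sum_{m>0}m^qv(m)<\infty$. Fix $n$. Then $\phi(\cdot,n)\in\cA$, and $|\phi|_n\asymp|\psi|_0$ a.e.\ on every bounded subset of $\R$. Moreover,
\[
|\ol\phi+R\phi|_n\asymp|\ol\psi+R\psi|_0\quad\text{a.e.\ on $E$, uniformly in }R\in\C.
\]
\end{lemma}

\begin{proof}
Let $z,y$ be as in Lemma~\ref{lembg}(b). Define $\Phi y(n)$ by \eqref{series} with $J$ replaced by $z$ and $\delta_j$ by $y(j)$. Applying that lemma from right to left bounds each term by $|y|_n\prod_iCm_i^q|V(m_i,j_i)|$. Also $|y|_{n+1}\le C|y|_n$, by the recurrence for bounded $z$ and by the decay of the Weyl function for large $z$. Hence, for one large $n$ and all such $z,y$,
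\beq\label{close}
|\Phi y-y|_n\le\tfrac12|y|_n.
\eeq
We have $\Phi\psi=\phi$ in $\C_+$, and by dominated convergence a.e.\ on $E$. On $E$ the map $\Phi$ is linear with real coefficients. This proves both comparisons, since for bounded $z$ the norms $|\cdot|_n$ of a solution at any two fixed sites are comparable.

In $\C_+$ the quotients $\psi(j+1)/\psi(j)$ and $\phi(j+1)/\phi(j)$ have negative imaginary part. So $u=\psi(n)+\I\psi(n+1)$ belongs to $\cA$ and $|u|\ge|\psi|_n/\sqrt2$. By \eqref{close}, $(\phi(n)+\I\phi(n+1))/u$ has positive real part. So does $1+\I\phi(n+1)/\phi(n)$. Hence $\phi(n)\in\cA$, and then $\phi(j)\in\cA$ for all $j$.
\end{proof}

Next put $F=LL^T-I$, and let $\cF_n$ be the restriction of this symmetric matrix to $\ell^2[n,\infty)$. There $(I+\cF_n)^{-1}=K^TK$, so
\beq\label{march}
K(n,n)\,k_n=(I+\cF_n)^{-1}\delta_n.
\eeq
This will be the Marchenko equation. For $m\ge n$ and $P=1,2,\dots$ define
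\begin{gather*}
\eta(n)^2=\sum_{j\ge n}F(n,j)^2,\qquad F^{[P]}(n,m)=\sum_{l=1}^P(-1)^{l-1}\cF_n^l(n,m),\\
F^{[\infty]}(n,m)=\delta(n,m)-(I+\cF_n)^{-1}(n,m).
\end{gather*}
Thus $F^{[1]}=F$. For any matrix $\Gamma$ let
\[
\pa\Gamma(n)=|\Gamma(n,n)-\Gamma(n-1,n-1)|+|a_0(n)\Gamma(n,n+1)-a_0(n-1)\Gamma(n-1,n)|.
\]

\begin{lemma}\label{lemdec}
Suppose $K$ exists. Then $\eta(n)\asymp\|k_n-\delta_n\|$ for $n\ge0$. Let $t\ge0$ and $\sum_{n>0}n^t\eta(n)^2<\infty$, and let $q\le t(P+1)/2$ or $P=\infty$. Then
\[
\sum_{n>0}n^qv(n)<\infty\iff\sum_{n>0}n^q\,\pa F^{[P]}(n)<\infty.
\]
\end{lemma}

\begin{proof}
The operators $(I+\cF_n)^{\pm1}$ are bounded uniformly in $n\ge0$. By \eqref{march}, $K(n,n)\asymp1$ and
\[
\|k_n-\delta_n\|\asymp\|K(n,n)k_n-\delta_n\|=\|(I+\cF_n)^{-1}\cF_n\delta_n\|\asymp\eta(n).
\]
Also $F^{[\infty]}(n,n)=1-K(n,n)^2$ and $a_0(n)F^{[\infty]}(n,n+1)=-K(n,n)^2\beta(n)$, with $\beta$ bounded. So \eqref{coef} settles the case $P=\infty$.

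For finite $P$, the difference $F^{[\infty]}(n,m)-F^{[P]}(n,m)$ is the $(n,m)$ entry of $(-1)^P\cF_n^{P+1}(I+\cF_n)^{-1}$. We have $\|\cF_n\|^2\le2\sum_{j\ge n}\eta(j)^2\le Cn^{-t}$, and $\|\cF_n\delta_m\|\le\eta(n)+\eta(n+1)$ for $m=n,n+1$. For these $m$ the difference is therefore at most $Cn^{-t(P-1)/2}(\eta(n)^2+\eta(n+1)^2)$ in modulus. This is summable against $n^q$.
\end{proof}

{\it Steps 3--5.} We return to two backgrounds $H^\pm$, with spectra $\si_\pm$ and Weyl solutions $\psi^\pm$ at $\pm\infty$. The other objects carry the corresponding sign. Let
\[
\si=\si_+\cup\si_-,\qquad\si^{(2)}=\si_+\cap\si_-,\qquad\si_\pm^{(1)}=\si_\pm\setminus\si_\mp.
\]
The set $\si$ is homogeneous. Poles are removed locally: near $\mu\notin\si$ put $\chi_\pm(z)=z-\mu$ if $\mu$ is a pole of $\psi^\pm(\cdot,1)$, and $\chi_\pm=1$ otherwise. We write $\tilde\psi^\pm=\chi_\pm\psi^\pm$, $\tilde\phi_\pm=\chi_\pm\phi_\pm$, and $\tilde W=\chi_+\chi_-W$.

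Let $H\in\cB_r(H^+,H^-)$, where $2r$ is admissible for both backgrounds. Its essential spectrum is $\si$. Let $\la_k$ be its eigenvalues outside $\si$, finitely or infinitely many, and let $\ga_{\pm,k}^{-1}=\sum_n\tilde\phi_\pm(\la_k,n)^2$. Define $T_\pm,R_\pm$ by
\beq\label{scat}
T_\pm\phi_\mp=\ol{\phi_\pm}+R_\pm\phi_\pm\quad\text{a.e.\ on }\si_\pm.
\eeq
The \emph{scattering data} are
\beq\label{data}
\cS=\{R_\pm,T_\pm\text{ on }\si_\pm;\ \la_k\in\R\setminus\si,\ \ga_{\pm,k}>0\},
\eeq
and the Marchenko kernels are
\begin{align}\label{F}
\begin{split}
F_\pm(n,m)&=\Re\int_{\si_\pm}R_\pm\psi^\pm(n)\psi^\pm(m)w_\pm\,d\la+\frac12\int_{\si_\mp^{(1)}}|T_\mp|^2\psi^\pm(n)\psi^\pm(m)w_\mp\,d\la\\
&\quad+\sum_k\ga_{\pm,k}\tilde\psi^\pm(\la_k,n)\tilde\psi^\pm(\la_k,m).
\end{split}
\end{align}
We consider the following conditions on a set of the form \eqref{data}. Relations on the spectrum are meant almost everywhere.

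\medskip
${\bf I}$. On $\si_\pm^{(1)}$ we have $R_\pm\ol{T_\pm}=T_\pm$. On $\si^{(2)}$,
\[
1-|R_\pm|^2=w_\pm w_\mp^{-1}|T_\pm|^2,\qquad \ol{R_+}T_++R_-\ol{T_+}=0.
\]

${\bf II}$. There is a meromorphic function $W$ on $\C\setminus\si$, with $W(\ol z)=\ol{W(z)}$ and $T_\pm g_\pm W=1$ on $\si_\pm$, such that
\begin{itemize}
\item[{\bf(a)}] $\tilde W$ has no poles, its only zeros are the $\la_k$, and $\tilde W'(\la_k)^2\ga_{+,k}\ga_{-,k}=1$;
\item[{\bf(b)}] $W(z)/z$ has a finite negative limit as $z\to\infty$;
\item[{\bf(c)}] the argument of $W$ is bounded in $\C_+$.
\end{itemize}

${\bf III}$. For some $C$, $\ |\ol{\psi^\pm}+R_\pm\psi^\pm|_0\le C\,|T_\pm|\,|\psi^\mp|_0$ on $\si_\pm$.

${\bf IV_q}$. The integrals and sums in \eqref{F} converge absolutely, and
\[
{\bf(i)}\ \sum_{n=0}^{\pm\infty}|n|^q\sum_{m=n}^{\pm\infty}F_\pm(n,m)^2<\infty,\qquad
{\bf(ii)}\ \sum_{n=0}^{\pm\infty}|n|^q\,\pa F_\pm(n)<\infty.
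\]

Conditions ${\bf I}$, ${\bf II(a)}$, and ${\bf IV_q(ii)}$ are as in \cite{EMT}, and ${\bf IV_q(i)}$ follows from the pointwise bound required there when $q\ge2$. Condition ${\bf III}$ takes the place of the Marchenko condition at the edges. For the free background it says that $(1+R_\pm)/T_\pm$ and $W$ are bounded on the spectrum.

The following model space serves both the direct and the inverse problem. Assume ${\bf I}$ and ${\bf II(a),(b)}$. For $\la\in\si$ equip $\C^2$ with the form $[f,h]=\frac12(w_+f_1\ol{h_1}+w_-f_2\ol{h_2})$, discarding a component whose weight is zero. Put
\[
U_+x=(\ol x+R_+x,\,T_-x),\qquad U_-x=(T_+x,\,\ol x+R_-x).
\]
The argument of $U_\pm$ is complex if $\la\in\si_\pm$ and real otherwise. Expanding, and using ${\bf I}$ and $w_\pm T_\pm=1/(\I\pi W)$ on $\si_\pm$, we find
\begin{align}\label{P1}
[U_\pm x,U_\pm y]&=\begin{cases}w_\pm\Re(x\ol y+R_\pm xy)&\text{on }\si_\pm,\\ \frac12w_\mp|T_\mp|^2xy&\text{on }\si_\mp^{(1)},\end{cases}\\ \label{P2}
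[U_+x,U_-y]&=\frac1\pi\Im\frac{xy}{W}\quad\text{on }\si.
\end{align}
Let $\cH=L^2(\frac12w_+)\oplus L^2(\frac12w_-)\oplus\ell^2(\{\la_k\})$, and let $X$ be multiplication by $\la$ in $\cH$. It is bounded. With $\eps_{+,k}=1$ and $\eps_{-,k}=-\mathop{\rm sign}\tilde W'(\la_k)$, set
\beq\label{e}
e_n^\pm=\big(U_\pm\psi^\pm(n),\ \{\eps_{\pm,k}\sqrt{\ga_{\pm,k}}\,\tilde\psi^\pm(\la_k,n)\}_k\big).
\eeq
By \eqref{orth} and \eqref{P1}, these vectors lie in $\cH$ exactly when \eqref{F} converges absolutely, and then
\beq\label{gram}
\langle e_n^\pm,e_m^\pm\rangle=\delta(n,m)+F_\pm(n,m).
\eeq

\begin{lemma}\label{lemdir}
Let $2r$ be admissible for $H^\pm$ and $H\in\cB_r(H^+,H^-)$. Then its data satisfy ${\bf I}$ and ${\bf II(a),(b)}$, \eqref{F} converges absolutely, and $F_\pm=L_\pm L_\pm^T-I$. In particular, the data determine $H$ through \eqref{march} and \eqref{coef}.
\end{lemma}

\begin{proof}
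Let $W=W(\phi_-,\phi_+)$. The Green function of $H$ is $G(n,m)=\phi_+(n)\phi_-(m)/W$ for $n\ge m$, so $W(z)/z\to-K_+(0,0)K_-(0,0)$. Being of bounded type, $W$ is nonzero a.e. Hence \eqref{scat} defines $T_\pm,R_\pm$, and \eqref{wr} gives $T_\pm g_\pm W=1$.

On $\si_\pm^{(1)}$ the solution $\phi_\mp$ is real, which is the first relation in ${\bf I}$. The second follows by taking the Wronskian of \eqref{scat} with its conjugate. The third follows from $R_-W=-W(\ol{\phi_-},\phi_+)=\ol{R_+W}$. The zeros of $\tilde W$ are the $\la_k$. Comparing the poles of $G$ with the eigenprojections gives $\tilde\phi_\mp=-\tilde W'\ga_{\pm,k}\tilde\phi_\pm$ at $\la_k$, and thus ${\bf II(a)}$.

Next we exclude singular spectrum on $\si$. Fix $n$ and put $f=w_+|\phi_+(n)|^2\in L^1(\si_+)$. The Herglotz function $M=-a(n)\phi_+(n+1)/\phi_+(n)$ has density $1/(2\pi^2f)$ on $\si_+$, and $\Im(-1/G(n,n))\ge\Im M$ in $\C_+$. Let $x\in\si_+$, $0<h\le1$, and $I=(x-h,x+h)$. By Cauchy--Schwarz and homogeneity,
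\[
\Im M(x+\I h)\ge\frac ch\int_{I\cap\si_+}\frac{d\la}f\ge ch\Big(\int_{I\cap\si_+}f\,d\la\Big)^{-1}.
\]
So the spectral measure of $\delta_n$ gives $I$ mass at most $2h|G(x+\I h,n,n)|\le C\int_{I\cap\si_+}f\,d\la$. By a covering argument it is absolutely continuous on $\si_+$. The same holds on $\si_-$.

Let $d_n$ be given by \eqref{e} with $\phi_\pm$ in place of $\psi^\pm$. By \eqref{scat} and the relation at $\la_k$, both signs give the same vector. By \eqref{P2} and the spectral theorem, the $d_n$ are orthonormal in $\cH$. Applying $f\mapsto\hat f$ to $\delta_n=\sum_mL_\pm(n,m)k_m^\pm$ shows that $e_n^\pm=\sum_mL_\pm(n,m)d_m$. Now use \eqref{gram}.
\end{proof}

\begin{theorem}\label{thdir}
If $q$ is admissible for $H^\pm$, the scattering data of every $H\in\cB_q(H^+,H^-)$ satisfy ${\bf I}$--${\bf IV_q}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lemdir} applies with $r=q/2$. By Lemma~\ref{lemjost}, $W=\phi_+(0)\phi_-(0)/G(0,0)$ lies in $\cA$, and \eqref{scat} implies ${\bf III}$. Lemmas~\ref{lemK} and \ref{lemdec} with $t=q$ and $P=1$ give ${\bf IV_q}$.
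\end{proof}

\section{Inverse scattering problem}

{\it Step 6.} Now $H^\pm$ and a set $\cS$ of the form \eqref{data} are given.

\begin{lemma}\label{leminv}
Assume ${\bf I}$, ${\bf II(a),(b)}$, absolute convergence in \eqref{F}, and $\sum_{\pm n>0}\eta_\pm(n)^2<\infty$. Then all $I+\cF_n^\pm$ are positive and boundedly invertible. The solutions $K_\pm$ of \eqref{march} with positive diagonal are the transformation operators of bounded Jacobi operators $H_\pm$ relative to $H^\pm$, and $F_\pm=L_\pm L_\pm^T-I$. The vectors $d_n^\pm=\sum_mK_\pm(n,m)e_m^\pm$ are orthonormal, and $X$ acts on them by the matrix $H_\pm$.
\end{lemma}

\begin{proof}
We take the sign $+$. By \eqref{gram}, $(e_m^+)_{m\ge1}$ is a Bessel sequence. So every row of $F_+$ is square summable at $+\infty$, and every $\cF_n^+$ is Hilbert--Schmidt.

Suppose $(I+\cF_n^+)f=0$ with $f$ real. Then $\sum f(m)e_m^+=0$, and the second component gives $T_-\hat f=0$ on $\si_-$. Since $T_-\ne0$ a.e.\ and $\hat f$ is of bounded type, $\hat f=0$, so $f=0$. Hence $I+\cF_n^+$ is invertible, and $(e_m^+)_{m\ge n}$ is a Riesz basis of its closed span $\cH_n$.

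Equation \eqref{march} says that $d_n^+$ is a unit vector in $\cH_n\ominus\cH_{n+1}$. As $\bigcap\cH_n=\{0\}$, the $d_m^+$ with $m\ge n$ form an orthonormal basis of $\cH_n$. Thus $I+F_+=L_+L_+^T$. The first display in the proof of Lemma~\ref{lemdec} uses only \eqref{march} and shows that $K_+-I$ is Hilbert--Schmidt.

The operator $X$ acts on the $e_m^+$ by the matrix $H^+$, so $X\cH_n\subset\cH_{n-1}$. Being self-adjoint, it acts on the $d_n^+$ by a real symmetric tridiagonal matrix $H_+$, and $H_+K_+=K_+H^+$. The off-diagonal entries are positive by \eqref{coef}.
\end{proof}

From now on $\phi_\pm$ are the Jost solutions of $H_\pm$. Thus $d_n^\pm$ is given by \eqref{e} with $\phi_\pm$ in place of $\psi^\pm$.

\medskip
{\it Step 7.} Let $\cL$ be the set of finite sums of functions $u\in\cA$ satisfying
\beq\label{weak}
|\{\la\in\si:|u(\la)|>t\}|=o(1/t),\qquad t\to\infty.
\eeq
It contains the Cauchy transform of every finite real measure whose restriction to $\si$ is absolutely continuous. To see this, assume the measure is positive and split it into a part with bounded density, a part at positive distance from $\si$, and a part of small mass. The first two transforms lie in $L^2(\si)$, and Kolmogorov's inequality handles the third.

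\begin{lemma}\label{lemliou}
Let $f$ be holomorphic in $\C\setminus\si$, with $f(\ol z)=\ol{f(z)}$ and $f(\infty)=0$. If $f|_{\C_+}\in\cL$ and $f$ is real a.e.\ on $\si$, then $f=0$.
\end{lemma}

\begin{proof}
Let $u\in\cA$, $x\in\si$, and $0<d\le1$. Since $\Im\log u$ is bounded, $|(\log u)'(\zeta)|\le C/\Im\zeta$. Hence, for some integer $N$,
\beq\label{harn}
|u(\zeta)|\le C(d/\Im\zeta)^N|u(x+\I d)|,\qquad\zeta\in\C_+,\ |\zeta-x|\le2d.
\eeq
Also $\log|u|-\log|u(x+\I d)|$ is bounded in $L^2$ of the harmonic measure at $x+\I d$, uniformly in $x$ and $d$. Chebyshev's inequality and homogeneity give
\beq\label{most}
|\{\la\in\si\cap(x-d,x+d):|u(\la)|\ge c|u(x+\I d)|\}|\ge\tau d/2.
\eeq

Write $f=\sum u_j$ as in the definition of $\cL$. Let $d=\dist(z,\si)=|z-x|\le1$ with $x\in\si$. We claim that $|f(z)|\le C\sum|u_j(x+\I d)|$. For $|\Im z|\ge d/4$ this is \eqref{harn}. Otherwise, apply the maximum principle to $f(\zeta)((\zeta-\Re z)^2-d^2/4)^N$ in the disc $|\zeta-\Re z|\le d/2$. On its boundary the second factor has modulus $(d|\Im\zeta|)^N$, and at $z$ its modulus is at least $(d^2/4)^N$. So \eqref{harn} gives the claim.

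For large $t$, let $O_t$ be the union of the intervals $(x-2d,x+2d)$ attached in this way to the points $z$ with $|f(z)|>t$. By the claim and \eqref{most}, a fixed fraction of each interval lies in $\{\la\in\si:\max_j|u_j(\la)|\ge ct\}$. Vitali's covering lemma yields $|O_t|=o(1/t)$. By construction, $|f|\le t$ at all nonreal points with $|\Im z|\ge\dist(\Re z,\R\setminus O_t)$.

Apply Cauchy's theorem to the upper and lower halves of this region inside a large fixed circle, approaching the boundary by vertical translation and dominated convergence. The contributions of $\R\setminus O_t$ cancel because $f$ is real there. For each $k\ge0$ the integral of $z^kf(z)$ over the circle is therefore $O(t|O_t|)$, which tends to zero. So all Laurent coefficients of $f$ at infinity vanish.
\end{proof}

\begin{theorem}\label{thmain}
Let $H^\pm$ be backgrounds and let $q$ be admissible for both. A set $\cS$ of the form \eqref{data} is the set of scattering data of an operator $H\in\cB_q(H^+,H^-)$ if and only if it satisfies ${\bf I}$--${\bf IV_q}$. This operator is unique and is given by \eqref{march} and \eqref{coef}.
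\end{theorem}

\begin{proof}
Only sufficiency remains. By Lemmas~\ref{leminv} and \ref{lemdec}, $H_\pm-H^\pm$ has a finite moment of order $q$ at $\pm\infty$. Hence Lemma~\ref{lemjost} applies to $\phi_\pm$. We fix $n$ and show that $d_n^+=d_n^-$.

Put $Z=\phi_+(n)\phi_-(n)/W$. Then $Z\in\cA$ by ${\bf II(c)}$. On $\si_\pm$ we have $|Z|=\pi w_\pm|\phi_\pm(n)||T_\pm\phi_\mp(n)|$, which is integrable because $d_n^\mp\in\cH$. So $Z\in\cL$. By \eqref{P2} and ${\bf II(a)}$, the function $\langle(X-z)^{-1}d_n^+,d_n^-\rangle$ has the same imaginary part on $\si$ and the same principal parts as $Z$. By Lemma~\ref{lemliou} it equals $Z$. Thus
\beq\label{cn}
Z(z)\sim-c_n/z\ \text{ as }z\to\infty,\qquad c_n=\langle d_n^+,d_n^-\rangle,
\eeq
and $c_n>0$ by ${\bf II(b)}$.

Let $G_\pm$ be the Green functions of $H_\pm$. They equal $\langle(X-z)^{-1}d_j^\pm,d_m^\pm\rangle$, so they satisfy \eqref{weak}. Normalize the second Weyl solution $h_\mp$ of $H_\pm$ by
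\beq\label{h}
G_+(j,m)=\frac{\phi_+(j)h_-(m)}W,\qquad G_-(j,m)=\frac{h_+(j)\phi_-(m)}W,\qquad j\ge m.
\eeq
We shall apply Lemma~\ref{lemliou} to $Y-Z$, where
\[
Y=\frac{h_+(n)h_-(n)}W=\frac{G_+(n,n)G_-(n,n)}Z\in\cA.
\]

First, $Y-Z$ has no poles. Two consecutive values of $\tilde\phi_\pm$ never vanish together, so \eqref{h} shows that $\tilde h_\pm=\chi_\pm h_\pm$ is holomorphic off $\si$. The residues of $G_\pm$ give $\tilde h_\mp=-\tilde W'\ga_{\pm,k}\tilde\phi_\pm$ at $\la_k$. By ${\bf II(a)}$, $\tilde h_+\tilde h_-=\tilde\phi_+\tilde\phi_-$ there.

Second, $Y-Z$ is real on $\si$. Comparing the densities of $G_+(j,n)$ for $j=n,n+1$ and taking real linear combinations gives
\[
\frac1\pi\Im\frac{x\,h_-(n)}W=[U_+x,U_+\phi_+(n)].
\]
By \eqref{wr} this holds for all $x\in\C$ on $\si_+$, and it holds for all $x\in\R$ on $\si_-^{(1)}$. On $\si_+^{(1)}$ the choice $x=W$ gives $U_+x=0$, so $h_-(n)$ is real there. Thus $U_-h_-(n)$ is defined on all of $\si$. By \eqref{P2}, $U_-h_-(n)-U_+\phi_+(n)$ is orthogonal to every $U_+x$, and these vectors span the fiber over $\C$. Hence, and by symmetry,
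\beq\label{Uh}
U_-h_-(n)=U_+\phi_+(n),\qquad U_+h_+(n)=U_-\phi_-(n).
\eeq
Now \eqref{P2} gives $\Im Y=\Im Z$.

Third, $Y$ satisfies \eqref{weak}. On $\si_+$, \eqref{Uh}, Lemma~\ref{lemjost}, and ${\bf III}$ give
\[
|h_-(n)|=\frac{|\ol{\phi_+(n)}+R_+\phi_+(n)|}{|T_+|}\le C|\psi^-|_0\le C|\phi_-|_{n-1}.
\]
So $|Y|\le C(|G_-(n,n-1)|+|G_-(n,n)|)$ on $\si_+$. The set $\si_-$ is treated symmetrically.

Lemma~\ref{lemliou} now gives $Y=Z$. Since $Y\sim-1/(c_nz)$, \eqref{cn} yields $c_n=1$. The unit vectors $d_n^\pm$ therefore coincide.

Hence $H_+=H_-=:H\in\cB_q(H^+,H^-)$. The equality $d_n^+=d_n^-$ contains \eqref{scat}. The equality $Z=G(n,n)$ shows that $W$ is the Wronskian of the Jost solutions, so the eigenvalues of $H$ are the $\la_k$. The residues of $G_\pm=G$ show that its norming constants are the $\ga_{\pm,k}$.
\end{proof}

Smaller moments can be reached at the price of conditions which are nonlinear in $F_\pm$. Consider the Cauchy formulas, for $n\ge m$ and $z\in\C_+$,
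\beq\label{cauchy}
\frac{\psi^+(z,n)\psi^-(z,m)}{W(z)}=\frac1\pi\int_\si\Im\frac{\psi^+(n)\psi^-(m)}W\frac{d\la}{\la-z}+\sum_k\frac{\tilde\psi^+(\la_k,n)\tilde\psi^-(\la_k,m)}{\tilde W'(\la_k)(z-\la_k)},
\eeq
and, with $K_\pm(n,n)=\big((I+\cF_n^\pm)^{-1}(n,n)\big)^{1/2}$, the two identities
\beq\label{VY}
K_+(n,n)K_-(n,n)\lim_{z\to\infty}\frac{z\,\psi^+(z,n)\psi^-(z,n)}{W(z)}=-1,\qquad n=0,1.
\eeq

\begin{theorem}\label{thlow}
Let $2r$ be admissible for $H^\pm$, $P\in\{1,2,\dots,\infty\}$, and $q\ge r(1+1/P)$. Then $\cS$ is the set of scattering data of a (unique) $H\in\cB_q(H^+,H^-)$ if and only if ${\bf I}$ and ${\bf II(a),(b)}$ hold, \eqref{F} converges absolutely,
\[
\sum_{\pm n>0}\Big(|n|^{2(q-r)}\eta_\pm(n)^2+|n|^q\,\pa F_\pm^{[P]}(n)\Big)<\infty,
\]
and \eqref{cauchy}, \eqref{VY} hold. Here $F_\pm^{[P]}$ are extended as symmetric matrices.
\end{theorem}

\begin{proof}
In both directions the decay is handled by Lemmas~\ref{lemK} and \ref{lemdec} with $t=2(q-r)$, together with Lemmas~\ref{lemdir} and \ref{leminv}. By \eqref{P2}, the right side of \eqref{cauchy} is $\langle(X-z)^{-1}e_n^+,e_m^-\rangle$. Applying $K_\pm$ or $L_\pm$ shows that \eqref{cauchy} is equivalent to
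\[
\phi_+(n)\phi_-(m)/W=\langle(X-z)^{-1}d_n^+,d_m^-\rangle,\qquad n\ge m.
\]
Given this, \eqref{VY} says that $\langle d_n^+,d_n^-\rangle=1$ for $n=0,1$. Both statements hold for the data of an operator. Conversely, they give $d_n^+=d_n^-$ for $n=0,1$. Two consecutive vectors determine the others through the action of $X$, so $d_n^+=d_n^-$ for all $n$. We conclude as in the last paragraph of the previous proof.
\end{proof}

\section{On the admissible moments}

Enumerate the bounded gaps $(\alpha_j,\beta_j)$ of $E$ in any order. Let $\ell_j=\beta_j-\alpha_j$, and let $\Delta_j$ be the distance from the $j$th gap to the union of the preceding gaps and the points $E_-=\min E$, $E_+=\max E$.

\begin{theorem}\label{thadm}
Let $J$ be a background.

{\rm(a)} There is $p\in(1,2]$ such that $|\{w_n>t\}|\le Ct^{-p}$ for all $n$ and $t>0$. For any such $p$, the exponent $2/(p-1)$ is admissible.

{\rm(b)} The exponent $2$ is admissible if
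\beq\label{gaps}
\sum_j\ell_j\Delta_j^{-2}<\infty.
\eeq

{\rm(c)} No $q<2$ is admissible. For every $q$ there is a background for which $q$ is not admissible.
\end{theorem}

\begin{proof}
(a) The Herglotz functions $G_0(n,n)$ and $-1/G_0(n,n)$ have densities $w_n$ and $1/(\pi^2w_n)$ on $E$. Evaluating both at $x+\I h$ gives, for $I'=(x-h,x+h)$,
\[
\int_{I'}w_n\,d\la\int_{I'\cap E}w_n^{-1}d\la\le\pi^2|I'|^2.
\]
Let $I$ be an interval which meets $E$, with $|I|\le1$, and let $I'$ be its concentric double. By homogeneity and H\"older's inequality,
\[
c|I|^3\le|I'\cap E|^3\le\Big(\int_{I'}w_n^{1/2}d\la\Big)^2\int_{I'\cap E}w_n^{-1}d\la.
\]
Hence the averages satisfy $\langle w_n\rangle_I\le C\langle w_n^{1/2}\rangle_{I'}^2$, which is trivial if $I$ misses $E$. By Gehring's lemma in the form \cite[Ch.~V, Proposition~1.1]{Gi}, this inequality for all small $I$ implies $\langle w_n^p\rangle_I^{1/p}\le C'\langle w_n\rangle_{I'}$ for small $I$, where $p>1$ and $C'$ depend only on $C$. As $\int w_n=1$, the first claim follows.

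For the second put $M=C\Lambda(N)^{1/2}$ and $u=\pi(w_n+w_m)$. By \eqref{orth} and Lemma~\ref{lembg}(a), for $|n-m|\le N$,
\[
\|s(J,n,m)\delta_m\|^2\le\int\min(M,u)^2u\,d\la\le CM^{3-p}.
\]
Thus $\Lambda(N)\le CN\Lambda(N)^{(3-p)/2}$, that is, $\Lambda(N)\le CN^{2/(p-1)}$.

(b) By \cite[Ch.~8]{Te} there are $\mu_j(n)\in[\alpha_j,\beta_j]$ with
\[
G_0(z,n,n)^2=\frac1{(z-E_-)(z-E_+)}\prod_j\frac{(z-\mu_j(n))^2}{(z-\alpha_j)(z-\beta_j)}.
\]
We bound the residues of the partial products. At a real point $x$ at distance $d>0$ from the $k$th gap, the $k$th factor is at most $(d+\ell_k)/d$. Let $x$ be an endpoint of the $j$th gap. For $k<j$ these bounds telescope on either side of $x$, so their product is at most $(x-E_-)(E_+-x)\Delta_j^{-2}$. For $k>j$ their product is at most $\prod_k(1+\ell_k/\Delta_k)<\infty$. The residue at $x$ is therefore at most $C\ell_j\Delta_j^{-2}$ in modulus, and those at $E_\pm$ are bounded.

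In the limit, $G_0(z,n,n)^2$ is the Cauchy transform of a measure whose variation is bounded uniformly in $n$. Kolmogorov's inequality gives (a) with $p=2$.

(c) Let $q$ be admissible, and let $\nu$ be the density of states, the weak limit of the averages of $w_n\,d\la$. By Lemma~\ref{lembg}(d),
\beq\label{hold}
\nu((x-h,x+h))\le Ch^\theta,\qquad x\in E,\quad\theta=2/(2+q).
\eeq
By Lemma~\ref{lembg}(a) the Lyapunov exponent vanishes at every point of $E$. By the Thouless formula, $\int\log|x-\la|\,d\nu(\la)$ is then constant on $E$, so $\nu$ is the equilibrium measure of $E$. On $E$ it dominates the equilibrium measure of $[E_-,E_+]$. Homogeneity gives $\nu((E_+-h,E_+))\ge ch^{1/2}$, and so $q\ge2$.

Now take the homogeneous set $E=\{0\}\cup\bigcup_{k\ge0}[2^{-k},(1+\eps)2^{-k}]$, and let $\nu_k$ be the mass of its $k$th band. Equality of the potentials at $0$ and $2^{-k}$ gives
\[
0=\int\log_2\frac\la{|\la-2^{-k}|}\,d\nu(\la)\ge\nu_k\log_2\frac1\eps-\sum_{i\ge1}i\,\nu_{k+i}.
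\]
By \eqref{hold}, $\sup_k2^{\theta k}\nu_k$ is finite and positive. Hence $\log_2(1/\eps)\le\sum_ii2^{-\theta i}$. For given $q$ this fails when $\eps$ is small.
\end{proof}

As an example, take the almost Mathieu operator $a_0=1$, $b_0(n)=2\kappa\cos2\pi(n\omega+\vartheta)$, with $0<\kappa<1$ and Diophantine $\omega$. By \cite[Section~1.2]{LYZZ} its spectrum is homogeneous and, when the gaps are ordered by the moduli of their labels, $\ell_j\le Ce^{-cj}$ and $\Delta_j\ge c_\eps e^{-\eps j}$ for every $\eps>0$. Its Lyapunov exponent vanishes on the spectrum \cite{BJ}. So it is reflectionless for a.e.\ $\vartheta$ by Kotani theory, and for all $\vartheta$ by compactness of the set of backgrounds. Thus \eqref{gaps} holds, Theorem~\ref{thmain} applies for all $q\ge2$, and Theorem~\ref{thlow} for all $q\ge1$.

It remains to show that the hypothesis of Theorem~\ref{thmain} is optimal. The \emph{hull} of $J$ is the norm closure of its shifts. All its elements are backgrounds with the same $E$ and $\Lambda$.

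\begin{theorem}\label{thsharp}
Let $J$ be a background with nonconstant coefficients, and let $q>0$ not be admissible. Then there are $J'$ in the hull of $J$ and $H\in\cB_q(J',J')$ whose scattering data are well defined and violate ${\bf IV_q(ii)}$.
\end{theorem}

\begin{proof}
Let $q_*$ be the infimum of the admissible exponents. Put $r=q$ if $q>q_*/2$, and $r=q_*/2+q/4$ otherwise. Then $r\ge q$, $2r$ is admissible, and $2r-q$ is not.

Consider all pairs $(J',V)$, where $J'$ is in the hull and $V$ is real, symmetric, and tridiagonal with $\sum(1+|m|)^rv(m)\le\eps_0$. They form a complete metric space. For small $\eps_0$, the operator $H=J'+V$ is a Jacobi operator, \eqref{series} converges with $n_0=0$, and $\|K_\pm-I\|\le1/2$ on the half-axes. By the termwise bounds in Lemma~\ref{lemK}, $K_\pm-I$ depends continuously on $(J',V)$ in Hilbert--Schmidt norm. So the entries of $F_\pm$ are continuous, and
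\[
\Psi(J',V)=\sum_{n>0}n^q\big(\pa F_+(n)+\pa F_-(-n)\big)
\]
is lower semicontinuous.

Suppose $\Psi$ is everywhere finite. By Baire's theorem it is bounded for $J'$ in a nonempty open set $O$ and $V$ in a ball about a finitely supported $V_0$. We will deduce that $2r-q$ is admissible.

Let $J'\in O$ have coefficients $a_0,b_0$, and let $j$ be large. Put
\[
x_n=s(J',n,j)\delta_j,\qquad\cI=[j/2,j-4]\cap\Z,\qquad\Sigma=\sum_{n\in\cI}\|x_n\|^2.
\]
For a polynomial $\varphi$, let $\Gamma_\varphi$ be the Gram matrix of the vectors $\varphi(J')x_n$. We first show that
\beq\label{var}
\Sigma\le C\sum_{\varphi\in\{1,\,\la+1,\,\la-1\}}\ \sum_{n\in\cI}\pa\Gamma_\varphi(n).
\eeq
Let $A(n)=\|x_n\|^2$ and $B(n)=a_0(n)\langle x_n,x_{n+1}\rangle$. The matrix $\Gamma=\frac14(\Gamma_{\la+1}-\Gamma_{\la-1})$ has the entries $\langle J'x_n,x_m\rangle$. The recurrence for $x_n$ gives
\begin{gather*}
\Gamma(n,n)=b_0(n)A(n)+B(n)+B(n-1),\\
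\begin{split}
a_0(n)\Gamma(n,n+1)-a_0(n-1)\Gamma(n-1,n)&=a_0(n)^2A(n+1)-a_0(n-1)^2A(n-1)\\&\quad+b_0(n)\big(B(n)-B(n-1)\big).
\end{split}
\end{gather*}
Consequently,
\[
\big(|b_0(n)-b_0(n-1)|+|a_0(n)^2-a_0(n-1)^2|\big)A(n)\le\pa\Gamma(n)+C\sum_{|i-n|\le1}\pa\Gamma_1(i).
\]
Since $J$ is almost periodic and not constant, the first factor exceeds some $c>0$ on a set of integers with bounded gaps, uniformly in $J'$. Together with $|A(n)-A(n-1)|\le\pa\Gamma_1(n)$, this proves \eqref{var}.

Let $\varphi$ be one of the three polynomials, and let $\Pi$ be the projection onto $\delta_j$. Take
\[
V=V_0+\frac\varkappa2\big(\varphi(J')\Pi+\Pi\varphi(J')\big),\qquad\varkappa=\eps j^{-r}.
\]
This matrix is tridiagonal and lies in our ball for small $\eps$. Hence $\sum_\cI\pa F_+\le Cj^{-q}$. The constants below do not depend on $\eps$, $j$, or $J'$.

Let $\cI'$ be $\cI$ enlarged by one point at each end. The recurrence gives $\sum_{\cI'}\|x_n\|^2\le C\Sigma$. For $n\in\cI'$ the matrix $V_0$ does not enter \eqref{series}, and the term with $l=1$ is $\varkappa\varphi(J')x_n$. In the other terms all $m_i,j_i$ with $i\ge1$ lie in $[j-1,j+1]$, so all factors $s$ except the first are bounded. By Lemma~\ref{lembg}(c) and $w_{m\pm2}\le C(w_m+w_{m\pm1})$, these terms have total norm at most $C\varkappa^2j^r=C\eps\varkappa$ in $\ell^2(\cI';\ell^2)$.

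By \eqref{HS}, $\|L_+-I\|\le C\eps$ on $\ell^2[\min\cI',\infty)$. So the rows $u_n$ of $L_+-I=-(K_+-I)L_+$ satisfy
\beq\label{rows}
\sum_{n\in\cI'}\|u_n+\varkappa\varphi(J')x_n\|^2\le C\eps^2\varkappa^2(1+\Sigma).
\eeq
Now $F_+(n,m)=u_n(m)+u_m(n)+\langle u_n,u_m\rangle$. By \eqref{coef}, the sequences $u_n(n)$ and $a_0(n)u_n(n+1)$ are constant on $\cI'$, because $V$ vanishes there. Thus only the Gram matrix of the $u_n$ contributes to $\pa F_+$ on $\cI$, and \eqref{rows} gives
\[
\sum_{n\in\cI}\pa\Gamma_\varphi(n)\le C\varkappa^{-2}j^{-q}+C\eps(1+\Sigma).
\]
We insert this into \eqref{var} and fix $\eps$ small. The few terms with $j-4<n\le j$ are bounded, so
\[
\sum_{j/2\le n\le j}\|s(J',n,j)\delta_j\|^2\le C_\eps j^{2r-q}\qquad\text{for all $J'\in O$ and all large $j$.}
\]

The integers $l$ for which $J$ shifted by $l$ lies in $O$ have bounded gaps. Given $m$ and large $N$, choose such an $l$ with $j=m-l\in[2N,3N]$. Then $\sum_{m-N\le n\le m}\|s(J,n,m)\delta_m\|^2\le CN^{2r-q}$. The same argument with $F_-$ bounds the sum over $m\le n\le m+N$. So $2r-q$ is admissible, a contradiction.
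\end{proof}

Constant coefficients must be excluded here, since for them ${\bf IV_1(ii)}$ is necessary \cite[Theorem~3.4]{EMT}. In the hull of every other finite-gap operator, ${\bf IV_q(ii)}$ fails to be necessary for each $q<2$.

\end{document}
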